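\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{xspace}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\SNDP}{\textsc{SNDP}\xspace}
\newcommand{\EC}{\textsc{EC-SNDP}\xspace}
\newcommand{\LC}{\textsc{LC-SNDP}\xspace}
\newcommand{\VC}{\textsc{VC-SNDP}\xspace}
\newcommand{\CA}{\textsc{Colourful Augmentation}\xspace}
\newcommand{\polyn}{\cdot n^{O(1)}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}

\title{The Survivable Network Design Problem\\ Parameterized by the Number of New Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
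The \textsc{Survivable Network Design Problem} (\SNDP) asks for a cheapest subgraph that joins each pair $s,t$ of terminals by $d_{s,t}$ disjoint paths. Edges of cost zero represent a network that already exists, and the remaining edges are called links. We parameterize by the number $p$ of links in the solution and the maximum demand $d$. The existing network, the number of terminals and the total size of the solution are unrestricted. Earlier fixed-parameter algorithms either charge the parameter for every edge of the solution, or need all pairs of vertices to have the same demand. We show the following.
\begin{itemize}
\item The edge-connectivity and element-connectivity variants (\EC and \LC) are FPT for $p+d$ if all links have the same cost. More generally, for non-negative integer costs they are FPT for the optimum cost plus $d$.
\item For arbitrary costs, both variants have an efficient parameterized approximation scheme for $p+d$.
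\item The vertex-connectivity variant (\VC) is W[1]-hard for constant $d$, even when the parameter is the total number of edges in the solution. Hence, unless FPT${}={}$W[1], it has no $f(k)\cdot n^{g(d)}$ time algorithm for $k$ terminals. This answers a question of Feldmann, Mukherjee and van Leeuwen [SOSA 2022].
\end{itemize}
\end{abstract}

\section{Introduction}

A basic task in network design is to connect given sites cheaply, in such a way that they remain connected after some failures. Its standard model is the \textsc{Survivable Network Design Problem} (\SNDP). An instance consists of an undirected graph with non-negative edge costs, a set $R$ of $k$ \emph{terminals}, and an integer \emph{demand} $d_{s,t}\ge 0$ for each pair of terminals. A solution is a subgraph with $d_{s,t}$ disjoint $s$--$t$ paths for all $s,t\in R$, and its cost is to be minimized. Non-terminals are called \emph{Steiner vertices}. In \EC the paths may not share edges, in \LC they may share neither edges nor Steiner vertices, and in \VC they may share neither edges nor internal vertices. We write $d$ for the maximum demand and $n$ for the size of the input. Both \EC and \LC have polynomial-time $2$-approximations~\cite{Jain,FJW}, whereas \VC is far harder to approximate~\cite{KKL,CCK}.

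A problem is \emph{fixed-parameter tractable (FPT)} for a parameter $x$ if it can be solved in $f(x)\polyn$ time. Feldmann, Mukherjee and van Leeuwen~\cite{FML} studied \SNDP parameterized by the number $\ell$ of edges in the solution. They solved \EC and \LC in $2^{O(\ell\log\ell)}\polyn$ time and proved that \VC is W[1]-hard. Their parameter is small only if the whole network is small. Often, however, a large network is already in place and a few edges have to be added to it. In \SNDP the existing edges are those of cost zero. We call them \emph{free}, and we call the edges of positive cost \emph{links}. The natural measure of solution size is then the number $p$ of links, which can be arbitrarily smaller than $\ell$.

This parameter has been studied extensively for \emph{global} connectivity, where every vertex is a terminal and all demands equal some $\lambda$. After work on $\lambda=2$ by Nagamochi~\cite{Nagamochi} and by Guo and Uhlmann~\cite{GU}, Marx and V\'egh~\cite{MV} showed that raising the edge-connectivity by one is FPT for $p$. Nutov~\cite{Nutov} and Carmesin and Ramanujan~\cite{CR} treated small values of $\lambda$ for vertex-connectivity. Recently Korhonen and Thorup~\cite{KT} allowed an arbitrary free network. For links of unit cost, they proved that global edge-connectivity augmentation is FPT for $p$, and that global vertex-connectivity augmentation is FPT for $p+\lambda$.

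Their argument uses that every small cut of the free network must be crossed by a link, so that many disjoint small cuts certify infeasibility. This fails as soon as there are Steiner vertices or different demands. The free network may then have any number of small cuts that need no repair, and a solution may travel through the regions behind them. Our main result is that the problem is nevertheless tractable.

\begin{theorem}\label{thm:exact}
Suppose that the costs of the links take $q$ distinct values. For both \EC and \LC, a cheapest solution among those with at most $p$ links can be computed deterministically in $q^p\cdot 2^{O(p^4d\log(pd))}\polyn$ time. In particular, for non-negative integer costs both problems are FPT parameterized by the optimum cost plus $d$.
\end{theorem}

For arbitrary costs we lose only a factor $1+\varepsilon$, and the bound on the number of links is still met exactly.

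\begin{theorem}\label{thm:epas}
For both \EC and \LC and any $0<\varepsilon\le1$, one can compute in $\varepsilon^{-p}\cdot 2^{O(p^4d\log(pd))}\polyn$ time a solution with at most $p$ links that costs at most $1+\varepsilon$ times as much as the cheapest such solution, if one exists.
\end{theorem}

To our knowledge, these are the first algorithms of this kind that combine a free network with Steiner vertices or non-uniform demands. For unit costs, Theorem~\ref{thm:exact} contains the tractability of \EC and \LC shown in~\cite{FML}, since there $p=\ell$ and $d\le\ell$. It also contains the global edge-connectivity case for bounded $\lambda$. It does not supersede either result entirely: both algorithms are faster, the one in~\cite{FML} is exact for all costs, and the edge-connectivity algorithm in~\cite{KT} allows unbounded $\lambda$.

In view of~\cite{KT}, one might expect \VC to be tractable for bounded demands as well. The hardness proof in~\cite{FML} does not exclude this, as its demands grow with the parameter. Its authors show that \VC is FPT for $\ell$ when $d\le 3$, and they ask whether it can be solved in $f(k)\cdot n^{g(d)}$ time. We show that it cannot, unless FPT${}={}$W[1].

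\begin{theorem}\label{thm:hard}
There is a constant $d_0$ such that \VC with demands at most $d_0$ and costs in $\{0,1\}$ is \textup{W[1]}-hard parameterized by $k+\ell$, and hence also by $p$.
\end{theorem}

Together, the theorems classify the three variants for the parameter $p+d$ and links of unit cost.

\subsection{Our techniques.}

As in~\cite{Nagamochi,GU,CR,KT}, we compute a short list of links, one of which belongs to a solution, and branch on it. In our setting a link cannot be judged in isolation, because it may be useful only as part of a tree of links. Without free edges, a minimal solution splits into trees that can be computed independently after colour coding~\cite{FML}. With free edges, the trees compete for the capacity of the free network along paths of unbounded length, and colour coding no longer separates them.

We show instead that one tree can always be exchanged. We find a set of links in an unknown solution whose removal lowers no cut more than one below its requirement. These links are arranged in an abstract tree, in which consecutive links need not touch and need not even be joined by a usable free path (Section~\ref{sec:tree}). Certain nodes of the tree lie in minimal violated sets, which we call cores. We learn enough about the cores by repeated minimum cut computations, as in the technique of important separators~\cite{Marx} (Section~\ref{sec:cores}).

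The central step is an exchange lemma (Section~\ref{sec:exchange}). Suppose we have several copies of the tree that reach the right cores, and that no small cut breaks more than a small fraction of them. It may be that none of the copies can replace the original. We prove that a suitable mixture of them can, no matter what the rest of the solution is.

If such copies do not exist, we find $O(p^2\log n)$ small cuts, one of which breaks the original tree (Section~\ref{sec:spread}). Guessing this cut separates two endpoints of the solution that were not separated before, which can happen fewer than $2p$ times. To find the cuts we adapt the tree decompositions that Kleinberg~\cite{Kleinberg} and Feige and Mahdian~\cite{FM} used to detect small balanced cuts.

A mixture can cost more than each of its copies. For this reason we fix the cost of each link in advance, and Theorem~\ref{thm:epas} gives only an approximation.

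For Theorem~\ref{thm:hard} (Section~\ref{sec:hard}) we close off unwanted routes by occupying their vertices with free paths, as is usual for \VC~\cite{KKL,CCK}. As in~\cite{FML}, we then count links across cuts. To keep the demands constant, each demand inspects only a constant-size part of a subdivided cubic graph. Finally, Section~\ref{sec:open} states some open problems.

\subsection{Additional related results.}

If every pair of vertices is available as a link of unit cost, in any number of copies, then \EC is solvable in polynomial time by a theorem of Frank~\cite{Frank}. With a restricted set of links, augmentation problems with Steiner vertices have mainly been studied through approximation~\cite{RZZ,HZ}. For global connectivity, single-exponential algorithms are known for raising the edge-connectivity by one~\cite{BFGMRS} and for $2$-vertex-connectivity~\cite{KK}. For the parameter $k$, the case $d=1$ is FPT by the algorithm of Dreyfus and Wagner~\cite{DW}, and Bansal et al.~\cite{BCGI} give randomized $n^{O(k)}$ time algorithms for $2$-connected Steiner subgraphs of unweighted graphs.

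\section{Tractability of \EC and \LC parameterized by the number of links}

We treat both variants at once by letting the free network be a hypergraph $G=(V,E)$. A set $S\subseteq V$ \emph{splits} a set of vertices if it contains some but not all of them. Let $c_G(S)$ be the number of hyperedges that $S$ splits, and define $c_Y(S)$ in the same way for a set $Y$ of links. We say that $Y$ \emph{covers} $S$ if $c_Y(S)\ge1$. Let $\rho(S)$ be the largest demand of a pair split by $S$, or $0$ if there is none, and put
\[
h(S)=\rho(S)-c_G(S),\qquad h_Y(S)=h(S)-c_Y(S).
\]
A set $S$ is \emph{$Y$-deficient} if $h_Y(S)\ge1$, and $Y$ is \emph{feasible} if no set is $Y$-deficient. Note that every deficient set has $c_G(S)<d$.

An instance of \CA consists of $G$, the demands, and pairwise disjoint lists $L_1,\dots,L_p$ of links, each link joining two vertices. A \emph{solution} is a feasible set with at most one link from each list. As $p$ and $d$ serve only as upper bounds, we assume $p,d\ge2$.

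\begin{theorem}\label{thm:colourful}
\CA can be solved in $2^{O(p^4d\log(pd))}\polyn$ time.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:exact} and~\ref{thm:epas} from Theorem~\ref{thm:colourful}]
For \EC let $G$ be the graph of free edges. For \LC we use the standard translation to hypergraphs (cf.~\cite{ZNI}). Replace each Steiner vertex $v$ by one copy for each incident edge or link, and add a free hyperedge consisting of these copies. Element-disjoint paths then correspond to hyperedge-disjoint paths. In both cases, Menger's theorem shows that a set of links meets the demands, together with the free edges, exactly if it is feasible.

By colour coding~\cite{AYZ} we can compute $2^{O(p)}\log n$ colourings of the links with $p$ colours, such that any set of at most $p$ links receives distinct colours in one of them. For each colouring, try all $(q+1)^p$ ways of assigning to each colour either a cost value or the label ``unused''. Let $L_i$ consist of the links of colour $i$ with the assigned cost, apply Theorem~\ref{thm:colourful}, and keep the cheapest solution found. This proves the first part of Theorem~\ref{thm:exact}. For integer costs and a budget $p$, discard all links of cost above $p$. Then $q\le p$, and a solution within the budget has at most $p$ links.

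For Theorem~\ref{thm:epas}, guess the largest cost $w$ of a link in an optimum solution, discard all more expensive links, and round the costs up to multiples of $\varepsilon w/p$. Now $q\le\lceil p/\varepsilon\rceil$, and the cost of any $p$ links has grown by at most $\varepsilon w$.
\end{proof}

The rest of this section proves Theorem~\ref{thm:colourful}. It is well known~\cite{Frank,Jain} that $\rho$ is symmetric and \emph{skew-supermodular}, that is,
\[
\rho(S)+\rho(S')\le\max\{\rho(S\cap S')+\rho(S\cup S'),\ \rho(S\setminus S')+\rho(S'\setminus S)\}
\quad\text{for all }S,S'.
\]
Cut functions of hypergraphs are symmetric and submodular, so every $h_Y$ is symmetric and skew-supermodular too. We use the following immediate consequence.

\begin{lemma}\label{lem:uncross}
Suppose $h_Y\le1$ everywhere. If $S$ and $S'$ are $Y$-deficient and $S\setminus S'$ is not, then $S\cap S'$ and $S\cup S'$ are $Y$-deficient.
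\end{lemma}

For the analysis, assume that the instance has a solution and that the empty set is not feasible. Fix a solution $Y^*$ of minimum size. Since $Y^*$ is feasible, $h\le p$ everywhere.

\subsection{Finding a tree in the solution.}\label{sec:tree}

A \emph{shape} consists of a non-empty set $I\subseteq\{1,\dots,p\}$, a tree $\tau$, and a set $A$ of nodes of $\tau$ called \emph{anchors}. The tree has two nodes for each $i\in I$, and these two nodes are adjacent. Its other $|I|-1$ edges are called \emph{joints}. An \emph{embedding} $\varphi$ of the shape chooses a link from $L_i$ for each $i\in I$, and maps the two nodes of $i$ to the two endpoints of this link. The two nodes of a joint may be mapped to different vertices. For $F\subseteq E$, we say that $F$ \emph{breaks} $\varphi$ if the two nodes of some joint are mapped to different components of $G-F$.

\begin{lemma}\label{lem:tree}
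For every $F\subseteq E$ there are a shape and an embedding $\varphi^*$, whose links form a set $T\subseteq Y^*$, with the following properties. Here $Y=Y^*\setminus T$, and $\D$ is the family of $Y$-deficient sets.
\begin{enumerate}[(i)]
\item We have $h_Y\le1$, and every member of $\D$ splits $\varphi^*(A)$.
\item $F$ does not break $\varphi^*$.
\item For each anchor $x$ there is an inclusion-minimal member $K_x$ of $\D$, the \emph{core} of $x$, that contains $\varphi^*(x)$. No member of $\D$ splits $K_x$.
\item No link of $Y$ has both endpoints in a core $K_x$ and an endpoint in the component of $G-F$ that contains $\varphi^*(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with any single link of $Y^*$, and make both of its nodes anchors. Then (i) and (ii) hold. We maintain these two properties while repeating the following two steps.

First, remove nodes from $A$ as long as (i) remains true. We claim that (iii) holds afterwards. For an anchor $x$, some member of $\D$ splits $\varphi^*(A)$ but not $\varphi^*(A\setminus\{x\})$. After taking its complement if necessary, it contains the image of $x$ and of no other anchor. Let $K_x$ be a minimal member of $\D$ inside it. By (i), $K_x$ contains $\varphi^*(x)$. Suppose that $S\in\D$ splits $K_x$. By symmetry we may assume $\varphi^*(x)\in S$. Then $K_x\setminus S$ contains no image of an anchor, so it is not in $\D$. By Lemma~\ref{lem:uncross} we get $K_x\cap S\in\D$, which contradicts the minimality of $K_x$.

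Second, stop if (iv) holds. Otherwise take a link $uv\in Y$ with $u,v\in K_x$, where $u$ lies in the component of $G-F$ containing $\varphi^*(x)$. Move this link to $T$, make both of its nodes anchors, and add a joint between $x$ and the node mapped to $u$. Property (ii) is preserved. For (i), consider a set $S$ that is deficient after the move. If $S$ does not split $\{u,v\}$, its deficiency has not changed, and it splits the images of the old anchors. Otherwise $S$ splits $K_x$, so it was not deficient before. Its deficiency is therefore $1$, and it splits the images of the two new anchors.

Each repetition enlarges $T$, so the process ends.
\end{proof}

\subsection{Exchanging the tree.}\label{sec:exchange}

A sequence $\varphi_1,\dots,\varphi_M$ of embeddings of one shape, with $M\ge1$, is \emph{spread} if the following holds. For every $S\subseteq V$ with $c_G(S)<d$, there are at most $M/p$ indices $j$ for which $S$ splits $\{\varphi_j(u),\varphi_j(v)\}$ for some joint $uv$. A \emph{mixture} on a subtree of $\tau$ takes, for each $i\in I$ whose two nodes lie in the subtree, the link that some $\varphi_j$ chooses from $L_i$. The index $j$ may depend on $i$.

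\begin{lemma}\label{lem:exchange}
Let $Y$ be a set of links with $h_Y\le1$, and let $\D$ be the family of $Y$-deficient sets. Let $\varphi_1,\dots,\varphi_M$ be a spread sequence of embeddings of a shape. Suppose that every member of $\D$ splits $\varphi_1(A)$, and that no member of $\D$ splits $\{\varphi_1(x),\dots,\varphi_M(x)\}$ for any anchor $x$. Then some mixture on $\tau$ covers all members of $\D$.
\end{lemma}

\begin{proof}
We use induction on $|I|$. Whether a member of $\D$ contains $\varphi_j(x)$, for an anchor $x$, does not depend on $j$. We therefore speak of members of $\D$ containing or splitting anchors. If $A=\emptyset$ then $\D$ is empty. Otherwise root $\tau$ at an anchor. For a node $u$, let $\tau_u$ be the subtree rooted at $u$ and let $A_u$ be its set of anchors.

Call an index $j$ \emph{good at $u$} if some mixture on $\tau_u$ covers all members of $\D$ that split $A_u\cup\{\varphi_j(u)\}$. We show from the leaves upwards that either the lemma follows from the induction hypothesis, or at most $n_uM/p$ indices are not good at $u$, where $n_u$ is the number of joints in $\tau_u$. As $n_u\le p-1$, some index is then good at every node. An index that is good at the root proves the lemma.

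For a child $v$ of $u$, call $j$ \emph{good along $uv$} if some mixture on $\tau_v+uv$ covers all members of $\D$ that split $A_v\cup\{\varphi_j(u)\}$. A member of $\D$ that splits $A_u\cup\{\varphi_j(u)\}$ separates $\varphi_j(u)$ from an anchor other than $u$, and this anchor lies in $A_v$ for some child $v$. Mixtures on different branches use different lists. Hence $j$ is good at $u$ if it is good along all edges from $u$ to its children. It remains to bound the loss along one edge $uv$. Let $J\ne\emptyset$ be the set of indices that are good at $v$.

If $uv$ is not a joint, then every $j\in J$ is good along $uv$: add the link $\varphi_j(u)\varphi_j(v)$ to the mixture for $j$. If $uv$ is a joint and $A_v=\emptyset$, then every index is trivially good along $uv$. So let $uv$ be a joint with $A_v\ne\emptyset$, and let $\E$ consist of the members of $\D$ that contain the anchors in $A_v$ and no others. If $B\in\E$ and $S\in\D$ contains $A_v$, then $B\setminus S$ contains no anchor and is not in $\D$. By Lemma~\ref{lem:uncross},
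\begin{equation}\label{eq:ring}
B\cap S\in\E\qquad\text{and}\qquad B\cup S\in\D .
\end{equation}
In particular, $\E$ is closed under intersection and union.

\emph{Case 1: for some $i\in J$, no member of $\E$ contains $\varphi_i(v)$.} Let $Y'$ be the mixture on $\tau_v$ showing that $i$ is good at $v$. It covers all members of $\E$ and their complements, and all members of $\D$ that split $A_v$. Consequently every $(Y\cup Y')$-deficient set splits $A\setminus A_v$. Since $uv$ is a joint, deleting $\tau_v$ leaves a smaller shape, and the restricted embeddings are still spread. The induction hypothesis, applied to this shape and to $Y\cup Y'$, extends $Y'$ to the required mixture.

\emph{Case 2: for every $i\in J$, some member of $\E$ contains $\varphi_i(v)$.} Let $B_i$ be the smallest such member, and let $B=\bigcup_{i\in J}B_i$. Then $B\in\E$, so $c_G(B)<d$. The set $B$ contains $\varphi_j(v)$ for all $j\in J$. As the sequence is spread, $B$ also contains $\varphi_j(u)$ for all but at most $M/p$ indices $j\in J$.

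Fix such an index $j$, and choose $i\in J$ with $\varphi_j(u)\in B_i$. We claim that the mixture showing that $i$ is good at $v$ also shows that $j$ is good along $uv$. Indeed, let $S\in\D$ be a set that it does not cover. Then $S$ does not split $A_v\cup\{\varphi_i(v)\}$, and by symmetry we may assume that $S$ contains this set. By \eqref{eq:ring}, $B_i\cap S$ is a member of $\E$ containing $\varphi_i(v)$, so $B_i\subseteq S$. Thus $\varphi_j(u)\in S$, and $S$ does not split $A_v\cup\{\varphi_j(u)\}$. Hence at most $M/p$ indices are lost along the joint, as required.
\end{proof}

\subsection{Locating the cores.}\label{sec:cores}

To apply Lemma~\ref{lem:exchange}, we need embeddings that map each anchor into its core. The cores are unknown, but we can restrict the anchors in such a way that only a few mistakes are possible.

We start from an approximate solution. Jain's algorithm~\cite{Jain} is a $2$-approximation for covering any skew-supermodular function by edges, provided that the cut relaxation can be separated in polynomial time. For $h$, separation amounts to minimum cut computations in a hypergraph. Ignoring the partition into lists, we thus obtain a feasible set of at most $2p$ links. Let $Z$ be the set of their endpoints. Then $|Z|\le4p$, and
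\begin{equation}\label{eq:Z}
\rho(Q)\le c_G(Q)\quad\text{for every } Q\subseteq V\setminus Z .
\end{equation}

Fix $F$, the objects given by Lemma~\ref{lem:tree}, and an anchor $x$ with core $K=K_x$. The \emph{profile} of $x$ records the set $Z\cap K$ and, for each hyperedge in $F$, whether it lies inside $K$, lies outside $K$, or is split by $K$. Let $\In$ be the union of $Z\cap K$ and the hyperedges of the first kind. Let $\Out$ be the union of $Z\setminus K$ and the hyperedges of the second kind. Let $b$ be the number of hyperedges of the third kind. For $W\subseteq V$ define
\[
\Sc(W)=\{S: \In\subseteq S\subseteq V\setminus(\Out\cup W)\},\qquad
g(S)=\rho(S)-c_{G-F}(S),\qquad m_x(W)=\max_{S\in\Sc(W)}g(S).
\]
Let $N_x(W)$ be the intersection of all sets that attain this maximum. If $W\cap K=\emptyset$, then $K\in\Sc(W)$ and
\begin{equation}\label{eq:g}
g(K)=h(K)+b\ge b+1,\qquad g(S)\le h(S)+b\le b+p\quad\text{for all }S\in\Sc(W).
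\end{equation}
Given the profile, $m_x(W)$ and $N_x(W)$ can be found in polynomial time, by minimum cut computations for each demand pair.

\begin{lemma}\label{lem:core}
Suppose $W\cap K=\emptyset$. Then $b+1\le m_x(W)\le b+p$ and $\varphi^*(x)\in N_x(W)$. Moreover, $m_x(W\cup\{w\})<m_x(W)$ for every $w\in N_x(W)\setminus K$.
\end{lemma}

\begin{proof}
The bounds follow from \eqref{eq:g}, and the last statement holds because every maximizer contains $w$. Suppose that some maximizer $S\in\Sc(W)$ avoids $\varphi^*(x)$. Let $C$ be the component of $G-F$ containing $\varphi^*(x)$, and split the symmetric difference of $K$ and $S$ into
\[
Q_1=(K\setminus S)\cap C,\qquad Q_2=(K\setminus S)\setminus C,\qquad Q_3=S\setminus K .
\]
Note that $\varphi^*(x)\in Q_1$. Put $K'=K\setminus Q_1$ and $S'=S\cup Q_1$, both of which belong to $\Sc(W)$. Write $c'=c_{G-F}$, a function that is additive over the components of $G-F$. Inside $C$ the sets $K'$ and $S'$ equal $K\cap S$ and $K\cup S$, and outside $C$ they equal $K$ and $S$. Submodularity therefore gives
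\begin{equation}\label{eq:cuts}
c'(K')+c'(S')\le c'(K)+c'(S).
\end{equation}
We claim that also
\begin{equation}\label{eq:rho}
\rho(K')+\rho(S')\ge\rho(K)+\rho(S).
\end{equation}

Let $r_1\ge r_2$ be the values $\rho(K)$ and $\rho(S)$ in sorted order, and let $P_1$ and $P_2$ be terminal pairs that attain them. Each $Q_i$ lies on one side of $K$ and on one side of $S$. So if $Q_i$ meets $P_a$, then it splits $P_a$, and $\rho(Q_i)\ge r_a$. The sets $Q_i$ avoid $\In\cup\Out$, and hence \eqref{eq:Z} gives $\rho(Q_i)\le c_G(Q_i)\le c'(Q_i)+b$. Moreover,
\[
c'(Q_1)+c'(Q_2)+c'(Q_3)=c'(K\setminus S)+c'(S\setminus K)\le c'(K)+c'(S).
\]
As $g(S)\ge g(K)>b$, we obtain for all $i\ne j$ that
\begin{equation}\label{eq:two}
\rho(Q_i)+\rho(Q_j)\le c'(K)+c'(S)+2b<r_1+r_2 .
\end{equation}

If no $Q_i$ meets $P_1$, then $K,S,K',S'$ all agree on $P_1$, and so $\rho(K')+\rho(S')\ge2r_1$. If some $Q_i$ meets $P_1$, then by \eqref{eq:two} no other $Q_j$ meets $P_1\cup P_2$. On $Q_i$, one of $K',S'$ agrees with $K$ and the other agrees with $S$. The same is then true on $P_1\cup P_2$, and so $\rho(K')+\rho(S')\ge r_1+r_2$. This proves \eqref{eq:rho}.

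From \eqref{eq:cuts}, \eqref{eq:rho} and $g(S')\le g(S)$ we get $g(K')\ge g(K)$. By \eqref{eq:g}, $h(K')\ge h(K)$. Since $K'$ is a proper subset of the core $K$, it is not $Y$-deficient. Hence
\[
c_Y(K')\ge h(K')\ge h(K)>c_Y(K).
\]
So some link of $Y$ is split by $K'$ but not by $K$. It has one endpoint in $K'$ and the other in $Q_1\subseteq K\cap C$, which contradicts Lemma~\ref{lem:tree}(iv).
\end{proof}

\subsection{Finding spread embeddings.}\label{sec:spread}

Let $\eta=1/(4p)$. We first show that, up to a vertex set of small weight, all small cuts are captured by a list whose length does not depend on $n$.

\begin{lemma}\label{lem:tests}
Given non-negative vertex weights $\nu$ with $\nu(V)\le2p$, one can compute in $2^{O(p^2d\log(pd))}\polyn$ time a list of $2^{O(p^2d\log(pd))}$ \emph{tests} $(F',U)$, where $F'\subseteq E$, $|F'|<d$, $U\subseteq V$ and $\nu(U)\le\eta$, with the following property. For every $S$ with $c_G(S)<d$ there is a test such that any two vertices outside $U$ that $S$ separates lie in different components of $G-F'$.
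\end{lemma}

\begin{proof}
We construct the test for $S$ by a sequence of guesses. The list consists of the outcomes of all guesses that satisfy the stated bounds on $|F'|$ and $\nu(U)$. We maintain a set $F_0$ of hyperedges split by $S$, which is initially empty.

Put $\gamma=\eta/(2d)$. Take a rooted spanning forest of the bipartite incidence graph of $G-F_0$, and give weight zero to the nodes that are hyperedges. Repeatedly mark a deepest node whose remaining subtree weighs more than $\gamma$, and set this subtree aside. At most $2p/\gamma=16p^2d$ nodes are marked. Deleting the marked nodes from the forest leaves \emph{pieces} of weight at most $\gamma$. Group the pieces greedily into at most $16p^2d+1$ \emph{buckets} of weight at most $2\gamma$.

If $S$ splits a marked hyperedge, guess one, add it to $F_0$, and start again. This happens fewer than $d$ times. Otherwise every marked node lies entirely on one side of $S$, and we guess these sides. We also guess which buckets contain a hyperedge split by $S$. There are fewer than $d$ of them, so the set $U$ of their vertices has $\nu(U)\le\eta$.

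A piece in any other bucket lies entirely on one side of $S$. If it is adjacent in the forest to a marked node, then it lies on the side of that node. Let $X_1\subseteq S$ and $X_2\subseteq V\setminus S$ consist of the marked vertices and of the vertices whose side is determined in this way. Let $F'$ be the union of $F_0$ and a minimum cut between $X_1$ and $X_2$ in $G-F_0$. Then $|F'|\le c_G(S)<d$.

Suppose $S$ separates $u,v\notin U$. If they lie in different components of $G-F_0$, we are done. Otherwise they lie in the same tree of the forest. This tree has a marked node, since otherwise it would be a single piece lying on one side of $S$. Every piece of the tree is thus adjacent to a marked node. Hence one of $u,v$ is in $X_1$ and the other is in $X_2$, and $F'$ disconnects them.

The number of guess sequences is at most $(16p^2d+1)^d\cdot2^{O(p^2d)}$.
\end{proof}

Given a shape, a set $F\subseteq E$, and a set $N_x\subseteq V$ for each anchor, call an embedding $\varphi$ \emph{admissible} if $F$ does not break it and $\varphi(x)\in N_x$ for all anchors $x$.

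\begin{lemma}\label{lem:spread}
In $2^{O(p^2d\log(pd))}\polyn$ time one can compute one of the following:
\begin{enumerate}[(a)]
\item a spread sequence of $M=(pd)^{O(1)}$ admissible embeddings, or
\item a list of $O(p^2\log n)$ sets, each of fewer than $d$ hyperedges, such that every admissible embedding is broken by one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
We maintain a list of sets, initially empty. Let $\K$ be the family of admissible embeddings that no set in the list breaks. It is defined by conditions on single nodes and on edges of the tree $\tau$. Dynamic programming over $\tau$ therefore counts its members in polynomial time, also under further conditions of this kind.

If $\K$ is empty, we output the list. Otherwise let $\nu(v)$ be the expected number of nodes that a uniformly random member of $\K$ maps to $v$, and apply Lemma~\ref{lem:tests}. If for some test $(F',U)$ the set $F'$ breaks at least an $\eta$ fraction of $\K$, add $F'$ to the list and repeat. Initially $|\K|\le n^{O(p)}$, and each repetition multiplies $|\K|$ by at most $1-\eta$. So there are $O(p^2\log n)$ repetitions.

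Now suppose that there is no such test. Say that a test $(F',U)$ \emph{flags} an embedding if $F'$ breaks it or if it maps some node into $U$. Each test flags at most a $2\eta$ fraction of $\K$. Let $N\ge2$ be the bound on the number of tests, and put $M=\lceil4p\log_2N\rceil$. We choose $M$ members of $\K$ one after another. For a test $t$, let $z_t$ be the number of embeddings chosen so far that $t$ flags, and let $\Phi=\sum_t2^{z_t}$.

A uniformly random next embedding increases $\Phi$ by at most $2\eta\Phi$ in expectation. We find one that does no worse by the method of conditional expectations, fixing one oriented link at a time and using the counting procedure above. At the end, every test satisfies $2^{z_t}\le N(1+2\eta)^M$, and so
\[
z_t\le\log_2N+3\eta M\le4\eta M=M/p .
\]
Finally, let $c_G(S)<d$. The test that Lemma~\ref{lem:tests} provides for $S$ flags every embedding in which $S$ splits the image of a joint. The sequence is therefore spread.
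\end{proof}

\subsection{The algorithm.}

\begin{proof}[Proof of Theorem~\ref{thm:colourful}]
If the empty set is feasible, we are done. Otherwise we compute $Z$, and reject if Jain's algorithm does not return a feasible set of at most $2p$ links. We then run the following procedure for all possible guesses, starting with $F=\emptyset$.
\begin{enumerate}
\item Guess the shape given by Lemma~\ref{lem:tree} for $F$, and the profile of each anchor. Set $W_x=\emptyset$ for each anchor $x$.
\item Apply Lemma~\ref{lem:spread} with $N_x=N_x(W_x)$.
\item If it returns a list, guess a set $F'$ in the list that breaks $\varphi^*$. Replace $F$ by $F\cup F'$ and return to Step~1.
\item If it returns a sequence $\varphi_1,\dots,\varphi_M$, guess whether $\varphi_j(x)\notin K_x$ for some index $j$ and some anchor $x$. If so, guess $j$ and $x$, add $\varphi_j(x)$ to $W_x$, and return to Step~2. If not, output all links of the sequence and stop.
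\end{enumerate}

Consider the run in which all guesses are correct. Throughout, $W_x\cap K_x=\emptyset$. By Lemmas~\ref{lem:tree}(ii) and~\ref{lem:core}, the embedding $\varphi^*$ is admissible, so the guess in Step~3 is possible. The set $F'$ disconnects two endpoints of links in $Y^*$ that were in the same component of $G-F$. As there are at most $2p$ endpoints, Step~1 is executed at most $2p$ times, and $|F|<2pd$.

By Lemma~\ref{lem:core}, each addition to $W_x$ decreases $m_x(W_x)$, which can happen at most $p-1$ times. There are at most $2p$ anchors, so Step~2 is executed at most $2p^2$ times after each execution of Step~1. We abort every run that exceeds one of these bounds.

The correct run thus ends with a spread sequence in which $\varphi_j(x)\in K_x$ for all $j$ and $x$. By Lemma~\ref{lem:tree}(i) and~(iii), the assumptions of Lemma~\ref{lem:exchange} hold for $Y=Y^*\setminus T$. Some mixture therefore covers all $Y$-deficient sets, and its union with $Y$ is feasible because $h_Y\le1$. The mixture uses the same lists as $T$, so this union is a solution. Hence the set $\Lambda$ of links output over all runs contains a link of some solution.

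Between two executions of Step~1 we guess one of $2^{O(p\log p)}$ shapes, one of $(2^{4p}\,3^{2pd})^{2p}$ collections of profiles, one of $(2pM+1)^{2p^2}$ outcomes of Step~4, and one of $O(p^2\log n)$ sets. The number of runs, and also $|\Lambda|$, is therefore at most
\[
2^{O(p^3d\log(pd))}\cdot(\log n)^{2p}.
\]
We branch on the links of $\Lambda$. In each branch we add the link to $G$, empty its list, and recurse. The recursion has depth at most $p$, and it accepts only when the chosen links are feasible. Since $(\ln n)^t\le t!\cdot n$, the factor $(\log n)^{2p^2}$ is at most $2^{O(p^2\log p)}\cdot n$. The total time is thus $2^{O(p^4d\log(pd))}\polyn$.
\end{proof}

\section{Hardness of \VC for constant demands}\label{sec:hard}

We prove Theorem~\ref{thm:hard} by a reduction from \textsc{Multicoloured Clique}. Here a graph with vertex classes $U_1,\dots,U_K$ is given, and we look for a clique with one vertex from each class. This problem is W[1]-hard for the parameter $K$~\cite{FHRV}. We assume $K\ge4$.

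\subsection{Construction.}

In the complete graph on $\{1,\dots,K\}$, replace each vertex by a cycle of length $K-1$, so as to obtain a simple cubic graph. Replace each edge of this graph by a path with five edges, which we call a \emph{thread}. The resulting graph $P$ has $O(K^2)$ nodes and girth at least $15$.

Each node $u$ of $P$ receives a set $V_u$ of Steiner vertices, which is a copy of one of the classes. We use $U_i$ for all nodes on the subdivided cycle of $i$, and for the inner nodes of the thread between the cycles of $i$ and $j$ when $i<j$. For an edge $uv$ of $P$, we add links of cost $1$ between $V_u$ and $V_v$ and say that they lie \emph{over} $uv$. If both sets are copies of the same class, the links join the two copies of each vertex. Otherwise they are copies of the input edges between the two classes. A clique exists if and only if there is a \emph{consistent selection}, that is, a choice of one vertex from each $V_u$ such that the vertices chosen for adjacent nodes are joined by a link.

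A \emph{probe} is a set $X$ of nodes of $P$ together with node-disjoint paths, one for each edge of $P$ leaving $X$. Each path ends with its edge and has all nodes but the last in $X$. The first nodes of these paths are the \emph{sources} of the probe, and the last nodes are its \emph{sinks}. A probe \emph{involves} its sinks and the nodes of $X$. We use two kinds of probes.
\begin{enumerate}
\item For each thread with edges $e_1,\dots,e_5$ and all $i,j$ with $j\ge i+2$, let $X$ consist of the nodes of the thread between $e_i$ and $e_j$. The two paths are the single edges $e_i$ and $e_j$.
\item For each node $u$ and each neighbour $y$ of $u$, let $X$ consist of the nodes at distance at most $2$ from $u$ in $P-uy$, together with the neighbours of any degree-$3$ node at distance exactly $2$. One path is $x,u,y$ for some neighbour $x\ne y$ of $u$. Every other edge leaving $X$ is a path by itself.
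\end{enumerate}
In a probe of the second kind, every leaving edge other than $uy$ starts at a degree-$2$ node at distance $2$ or $3$ from $u$. Together with the girth of $P$, this shows that the paths are disjoint.

We now add terminals and free edges. For each node $u$, add a terminal $a_u$, the \emph{hub} of $u$, adjacent to all of $V_u$. For each probe $\pi$ with node set $X$, add two terminals $s_\pi$ and $t_\pi$. Join $s_\pi$ to the hubs of all nodes in $X$. Join $t_\pi$ to the hubs of the sinks and to the hubs of the nodes in $X$ that are not sources. Whenever two different probes $\pi$ and $\pi'$ involve a common node, join both of $s_\pi,t_\pi$ to both of $s_{\pi'},t_{\pi'}$. The demand between $s_\pi$ and $t_\pi$ is the degree of $s_\pi$, and all other demands are zero.

Each probe involves $O(1)$ nodes, and each node is involved in $O(1)$ probes. Hence all demands are bounded by an absolute constant $d_0$. There are $O(K^2)$ terminals, and the construction takes polynomial time.

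\subsection{Correctness.}

Theorem~\ref{thm:hard} follows from the next two lemmas.

\begin{lemma}
If there is a consistent selection, then there is a solution of cost $|E(P)|$ with $O(K^2)$ edges.
\end{lemma}

\begin{proof}
Take the links between the selected vertices, the edges from the selected vertices to their hubs, and all edges between terminals. Consider a probe $\pi$. Every neighbour of $s_\pi$ that is not the hub of a source is also adjacent to $t_\pi$, and gives a path of length two. From the hub of each source, we follow the selected vertices along its path in the probe, and continue through the hub of the sink to $t_\pi$. These paths are internally disjoint, and there is one for each neighbour of $s_\pi$.
\end{proof}

\begin{lemma}
If there is a solution of cost at most $|E(P)|$, then there is a consistent selection.
\end{lemma}

\begin{proof}
Fix such a solution and a probe $\pi$ with node set $X$. The demand equals the degree of $s_\pi$. So every neighbour of $s_\pi$ is the second vertex of one of the required paths, and lies on no other.

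Consider the path through the hub of a source $u$. Every terminal adjacent to $a_u$ is $s_\pi$ or a neighbour of $s_\pi$, so the path continues to $V_u$. The hubs of all nodes in $X$ are neighbours of $s_\pi$ as well. Hence the path then uses only links until it first leaves $\bigcup_{v\in X}V_v$. It does so by a link over an edge leaving $X$, which we call its \emph{exit}. The paths of different sources have different exits.

Let $n_1,\dots,n_5$ be the numbers of links of the solution over the five edges of a thread. The probes of the first kind give
\[
n_1+n_3\ge2,\quad n_3+n_5\ge2,\quad n_5+n_2\ge2,\quad n_2+n_4\ge2,\quad n_4+n_1\ge2 .
\]
Adding these shows that each thread has at least five links. By the cost bound it has exactly five, so all five inequalities are tight. They form an odd cycle, which forces $n_1=\dots=n_5=1$. The solution therefore has exactly one link over each edge of $P$.

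Now take the probe of the second kind for $u$ and $y$. It has as many sources as there are edges leaving $X$, so the link over $uy$ is the exit of one of the paths. Since $u$ is not a source, this path enters the endpoint of the link in $V_u$ by another link. Thus each of the two or three links at $V_u$ shares its endpoint in $V_u$ with another of them. It follows that they all have the same endpoint in $V_u$. These endpoints form a consistent selection.
\end{proof}

\section{Open problems}\label{sec:open}

Our results leave several questions open.
\begin{itemize}
\item Are \EC and \LC with unit-cost links FPT for $p$ alone, as global edge-connectivity augmentation is~\cite{KT}? We use the bound on $d$ in Section~\ref{sec:spread} and to limit the number of profiles.
\item Can Theorem~\ref{thm:epas} be made exact for arbitrary costs? This would require control over the cost of the mixture in Lemma~\ref{lem:exchange}.
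\item We have not resolved the question from~\cite{FML} of whether \EC and \LC are FPT for the sum of demands. There a solution may have unboundedly many links. An approximation scheme for this parameter would already be interesting.
\item How small can $d_0$ be in Theorem~\ref{thm:hard}? For the parameter $\ell$ it must be at least $4$, unless FPT${}={}$W[1]~\cite{FML}. Is \VC FPT for $p$ when $d\le3$?
\end{itemize}

\end{document}
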